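\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathsf P}
\newcommand{\ee}{\mathbf e}
\newcommand{\app}{\mathrm{app}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Failure of dispersion for hard spheres]{Failure of dispersion for three or more quantum hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger equation for $N$ identical hard spheres in $\R^3$. For $N=2$ the propagator is known to satisfy the same $L^1\to L^\infty$ estimate as the free one. We prove that this estimate is false for every $N\ge3$, for distinguishable particles as well as for bosons and fermions: along a sequence of times $t\to0$, the loss is at least $t^{-\lfloor N/3\rfloor/6}$. It is produced by waves which are diffracted at a triple collision and then focus.

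The $L^{p'}\to L^p$ estimate also fails for $p>54$, and so does the dispersive estimate for the wave equation in the configuration space of three spheres.
\end{abstract}

\maketitle

\section{Introduction}

The configuration space of $N$ hard spheres of diameter $1$ is
\[
\Omega_N=\{x=(x_1,\dots,x_N)\in(\R^3)^N:\ |x_i-x_j|>1\text{ for }i\ne j\}.
\]
Let $H_N=-\Delta$ be the Dirichlet Laplacian in $\Omega_N$. The quantum hard sphere gas is governed by
\[
i\partial_t\Psi=H_N\Psi,\qquad \Psi|_{t=0}=\Psi_0.
\]
Without interaction, the flow satisfies the dispersive estimate
\begin{equation}\label{free}
\|e^{it\Delta}\|_{L^{p'}(\R^{3N})\to L^p(\R^{3N})}\le C|t|^{-3N(\frac12-\frac1p)},\qquad 2\le p\le\infty,
\end{equation}
from which the Strichartz estimates follow \cite{KT}. Our aim is to decide whether \eqref{free} holds for $e^{-itH_N}$.

For one particle in a potential, dispersive estimates have been studied in depth (see \cite{JSS} and the survey \cite{Sch}). Much less is known for $N$ particles, because pair interactions do not decay at infinity in $\R^{3N}$; see \cite{Hong} for Strichartz estimates with small pair potentials. Spectral and scattering theory with hard cores is developed in \cite{BGS,IS}. Dispersion for two hard spheres reduces, once the center of mass is removed, to dispersion outside a ball. That problem was solved by Ivanovici and Lebeau \cite{IL,Iv}: the free estimate holds in $\R^3$, and it fails in dimensions $d\ge4$ at the Poisson--Arago spot. Thus $e^{-itH_2}$ satisfies \eqref{free}. To our knowledge the question was open for every $N\ge3$.

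There are good reasons to expect a positive answer, at least for short times. If the hard cores are replaced by pair potentials with integrable Fourier transforms, the Dyson series gives \eqref{free} for $|t|\le1$ and all $N$, by the argument of \cite{JSS}. Moreover, $\Omega_N$ is the complement of a union of convex cylinders. Reflections therefore never focus the rays issued from a point, and the number of collisions along a ray is bounded \cite{BFK}. Nevertheless, the answer is negative.

Throughout the paper, $\PP$ is the identity, the projection onto symmetric functions of the particles, or the projection onto antisymmetric ones. Operator norms are allowed to be infinite.

\begin{thm}\label{thmS}
Let $N\ge3$ and $54<p\le\infty$. For each of the three choices of $\PP$,
\[
\limsup_{t\to0^+}\ t^{\,3N(\frac12-\frac1p)+\lfloor\frac N3\rfloor(\frac16-\frac9p)}\,\big\|e^{-itH_N}\PP\big\|_{L^{p'}(\Omega_N)\to L^p(\Omega_N)}>0.
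\]
In particular, $N$ hard spheres in $\R^3$ satisfy the free $L^1\to L^\infty$ estimate if and only if $N\le2$.
\end{thm}

The positive half of the last statement is the result of \cite{IL,Iv}. We deduce the negative half from a counterexample for the wave equation in $\Omega_3\subset\R^9$. Recall that in $\R^9$ the half-wave flow at frequency $1/h$ and time $t\sim1$ has $L^1\to L^\infty$ norm $O(h^{-5})$.

\begin{thm}\label{thmW}
Let $\chi\in C_0^\infty((0,\infty))$ be equal to $1$ on $[\frac12,2]$. There is $L_0>0$ such that, for each of the three choices of $\PP$,
\[
\limsup_{h\to0}\ h^{5+\frac16}\sup_{L_0/2\le t\le2L_0}\big\|\chi(h\sqrt{H_3})e^{it\sqrt{H_3}}\PP\big\|_{L^1(\Omega_3)\to L^\infty(\Omega_3)}>0.
\]
\end{thm}

\begin{rmq}
We do not claim that the numbers $\frac16$ and $54$ are optimal. Our results concern short times and high frequencies. They do not decide whether \eqref{free} holds for large $t$, nor whether the Strichartz estimates hold.
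\end{rmq}

Let us describe the mechanism. Suppose that the second sphere is thrown back by the first at the very moment when it touches the third. The configuration then lies on an edge of $\partial\Omega_3$, and this edge diffracts. According to Keller's theory \cite{Ke}, the diffracted wave is weaker than the incident one by a factor $h^{1/2}$. If the three centers are aligned both at the source and at the observation point, a whole circle of diffracted rays arrives in phase. This is the Poisson--Arago effect, and it restores exactly the factor $h^{1/2}$. The edge has enough dimensions for a further degeneracy to occur. We place the two points so that the circle also lies on a fold, which gives the factor $h^{-1/6}$.

Diffraction by a straight wedge has been understood since Sommerfeld \cite{So}; see \cite{KB,Fr,CT}. For general corners, propagation of singularities was established in \cite{Va}, and the gain of regularity of diffracted waves in \cite{MVW}. These are upper bounds, whereas we need a lower bound at a caustic. As in \cite{Iv}, we compute the field from its boundary values by Kirchhoff's formula, and we pass from waves to the Schr\"odinger flow by subordination. However, we do not construct a parametrix for the diffracted wave. On our circle the length of the diffracted rays is minimal up to cubic terms. By finite speed of propagation, the diffracted wave then matters only within a few wavelengths of the edge, where a scaling limit identifies it.

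The paper is organized as follows. In Section \ref{secpar} we find the degenerate circle of rays and describe the wave issued from a point source near the edge. Theorem \ref{thmW} is proved in Section \ref{secW} and Theorem \ref{thmS} in Section \ref{secS}. The Appendix contains the computation of the diffraction coefficient of a plane sector.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $h$, and $\la\eta\ra=(1+|\eta|^2)^{1/2}$. Up to the end of Section \ref{secW}, $\Omega=\Omega_3$, $H=H_3$ and $\Box=\partial_t^2-\Delta$.

\section{Description of the wave near a triple collision}\label{secpar}

\subsection{A degenerate circle of diffracted rays}

Set $a=x_1-x_2$, $b=x_3-x_2$ and $\bar x=x_1+x_2+x_3$, so that
\[
|x|^2=\tfrac13|\bar x|^2+\tfrac23\big(|a|^2+|b|^2-a\cdot b\big).
\]
The walls $\Sigma_a=\{|a|=1\}$ and $\Sigma_b=\{|b|=1\}$ have unit normals $n_a=(a,-a,0)/\sqrt2$ and $n_b=(0,-b,b)/\sqrt2$, with $n_a\cdot n_b=a\cdot b/2$. They meet transversally along the edge $E=\Sigma_a\cap\Sigma_b$, of dimension $7$. In the plane normal to $E$ at a point, the inequalities $n_a\cdot z>0$, $n_b\cdot z>0$ define a sector $W$ of opening
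\[
\Theta=\tfrac\pi2+\arcsin(a\cdot b/2).
\]
We use the polar angle $\theta$ for which $W=\{0<\theta<\Theta\}$ and the side $\theta=0$ is tangent to $\Sigma_a$. The unit vector of angle $\theta$ is denoted by $\ee(\theta)$; thus $n_a=\ee(\pi/2)$.

Fix a unit vector $e\in\R^3$. By a \emph{rotation} we mean a simultaneous rotation of the three particles about the axis $\R e$. Let $\Lambda$ be a large constant and put
\[
Q(\beta)=\big(\Lambda e,\ (\beta-\Lambda)e,\ -\beta e\big)\in\R^9.
\]
Since $Q(\beta)\cdot x=\Lambda\,a\cdot e-\beta\,b\cdot e$, expanding the squares gives, for $x\in E$ and $\beta>0$,
\begin{equation}\label{square}
|x-Q(\beta)|^2=D(\beta)+\frac{|\bar x|^2}3+\frac{|\Lambda a-\beta b-3\Lambda\beta e|^2}{3\Lambda\beta},
\end{equation}
where
\[
D(\beta)=2\Lambda^2-5\Lambda\beta+2\beta^2+\frac43-\frac\Lambda{3\beta}-\frac\beta{3\Lambda}.
\]
Let $\beta_0=\Lambda(1+\frac32\Lambda+9\Lambda^2)^{-1/2}=\frac13+O(\Lambda^{-1})$ and
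\[
\Gamma=\big\{x:\ \bar x=0,\ |b|=1,\ b\cdot e=\tfrac14,\ \Lambda a=\beta_0(b+3\Lambda e)\big\}.
\]
This is a circle contained in $E$, and it is an orbit of the rotations. Let $D_2$ be the Taylor polynomial of degree two of $D$ at $\beta_0$. We have
\[
D(\beta_0)=2\Lambda^2+O(\Lambda),\qquad D'(\beta_0)=O(\Lambda),\qquad \tfrac12D''(\beta_0)=-9\Lambda+O(1).
\]
Hence $D_2$ has two real roots $\beta_-<\beta_0<\beta_+$, and $\beta_\pm=O(\sqrt\Lambda)$. Our source and observation points are $Q_-=Q(\beta_-)$ and $Q_+=Q(\beta_+)$. We set
\[
L(x)=|x-Q_-|+|x-Q_+|,\qquad \omega_\pm(x)=\frac{Q_\pm-x}{|Q_\pm-x|}.
\]

\begin{lemma}\label{lemgeo}
If $\Lambda$ is large enough, the following properties hold at every $x\in\Gamma$.
\begin{enumerate}
\item We have $|a-b|>1$, and the three distances $|x_i-x_j|$ have positive derivatives in the directions $\omega_\pm$. In particular, the segments $(x,Q_\pm]$ lie in $\Omega$.
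\item The function $L$ has a constant value $L_0$ on $\Gamma$. A neighborhood of $\Gamma$ in $E$ can be identified with a neighborhood of $\Gamma\times\{0\}$ in $\Gamma\times\R\times\R^5$, with rotation invariant coordinates $(\xi,\xi')\in\R\times\R^5$, in such a way that
\begin{equation}\label{normal}
\Phi:=L|_E-L_0=|\xi'|^2+c_3\xi^3+O(\xi^4)
\end{equation}
for some $c_3\in\R$.
\item We have $\pi/2<\Theta<\pi$ and $\omega_\pm=\mp\omega_E+\kappa\,\ee(\theta_\pm)$, with $\omega_E\in T_xE$, $\kappa>0$ and $\theta_\pm\in(0,\Theta)$. Put
\[
\vartheta_0=\theta_-,\qquad\vartheta_a=-\theta_-,\qquad\vartheta_b=2\Theta-\theta_-,\qquad\vartheta_{ba}=\theta_--2\Theta.
\]
Then $\ee(\vartheta_k)\notin\overline W$ for $k\ne0$, $\sin\vartheta_b\ne0$, and $\vartheta_a+\pi,\ \vartheta_{ba}+\pi\in(0,\Theta)$. Moreover,
\begin{equation}\label{ND}
\cos(\theta-\vartheta_k)+\cos(\theta-\theta_+)\ne0
\end{equation}
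for $\theta=0$ and all $k$, and for $\theta=\Theta$ and $k\in\{0,b\}$.
\item If $\varpi\ne\mathrm{id}$ is a permutation of the particles, then $|x-\varpi Q_-|>|x-Q_-|$ and $\varpi Q_-\ne Q_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Lambda\to\infty$ we have, on $\Gamma$, $a\to e$, $a\cdot b\to\frac14$ and $|a-b|^2\to\frac32$.

(1) Up to $O(\sqrt\Lambda)$, the values of $a$, $b$, $a-b$ at $Q_\pm$ are $2\Lambda e$, $\Lambda e$, $\Lambda e$. On $\Gamma$, the components of these three vectors along $e$ tend to $1$, $\frac14$, $\frac34$. This gives the sign of the derivatives. The distances are convex functions, so they increase along the segments.

(2) For $0<s<1$, let $\beta(s)=(1-s)\beta_-+s\beta_+$, and define $s_0$ by $\beta(s_0)=\beta_0$. We have $D_2(\beta(s))=C_0s(1-s)$ with $C_0>0$. Put $L_0^2=C_0+|Q_+-Q_-|^2$ and
\[
S(x,s)=\frac{|x-Q_-|^2}s+\frac{|x-Q_+|^2}{1-s}-L_0^2=\frac{|x-Q(\beta(s))|^2}{s(1-s)}-C_0.
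\]
Then $\partial_s^2S>0$ and $\min_sS(x,s)=L(x)^2-L_0^2$. By \eqref{square}, for $x\in E$ and $s$ near $s_0$,
\[
s(1-s)S(x,s)=O(|s-s_0|^3)+\frac{|\bar x|^2}3+\frac{|\mathsf w|^2}{3\Lambda\beta(s)},\qquad \mathsf w=\Lambda a-\beta(s)(b+3\Lambda e).
\]
So $S$ and $dS$ vanish on $\Gamma\times\{s_0\}$. It follows that $s_0$ is the minimizer for $x\in\Gamma$, and that $\Phi$ and $d\Phi$ vanish on $\Gamma$.

The vectors $a$ and $b$ are independent, so $a^\perp+b^\perp=\R^3$, and $(\bar x,\mathsf w)$ is a submersion from $E\times(0,1)$ to $\R^6$ at these points. The Hessian of $S$ is therefore nonnegative, with a kernel of dimension $8-6=2$. Since $\partial_s^2S>0$, the Hessian of $\min_sS$, hence that of $\Phi$, is also nonnegative with a kernel of dimension $2$. One direction in this kernel is tangent to $\Gamma$. We apply the Morse lemma with one parameter on a slice transversal to $\Gamma$, and extend the coordinates by rotation. This gives \eqref{normal}.

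(3) As $d\Phi=0$, the components of $\omega_+$ and $\omega_-$ along $E$ are opposite. When $\Lambda\to\infty$, $\omega_\pm-n_a\to0$. Thus $\kappa\to1$, $\theta_\pm\to\pi/2$ and $\Theta\to\pi/2+\gamma$, with $\gamma=\arcsin\frac18$. All the assertions follow from these limits, except \eqref{ND} for $\theta=0$ and $k\in\{0,a\}$, which says that $\theta_-+\theta_+\ne\pi$.

If $\theta_-+\theta_+=\pi$, then $\omega_-+\omega_+$ is parallel to $n_a$, so its third component in $(\R^3)^3$ vanishes. But $s_0=|x-Q_-|/L_0$, so $\omega_-+\omega_+$ is a positive multiple of $Q(\beta_0)-x$. The third component of this vector is $-\beta_0e-(2b-a)/3$. Its part orthogonal to $e$ is $-\frac13(2-\beta_0/\Lambda)(b-\frac14e)\ne0$.

(4) The numbers $x_1\cdot e$, $x_3\cdot e$, $x_2\cdot e$ tend to $\frac7{12}>-\frac16>-\frac5{12}$. The components of $Q_\pm$ along $e$ are strictly ordered in the same way. This gives $\varpi Q_-\ne Q_+$, and the rearrangement inequality gives $x\cdot\varpi Q_-<x\cdot Q_-$.
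\end{proof}

From now on $\Lambda$ is fixed. We fix $x_*\in\Gamma$ and set $t_\pm=|x_*-Q_\pm|$. The objects of Lemma \ref{lemgeo}(3) are taken at $x_*$. Near $\Gamma$, let $y(x)$ be the point of $E$ closest to $x$, and let $(r(x),\theta(x))$ be the polar coordinates of $x-y(x)$ in the normal plane. Near $x_*$, the set $\Omega$ is $\{|a|>1,\ |b|>1\}$. Each of its two faces is parametrized by $(y,r)$, smoothly up to $r=0$.

\subsection{The point source}

Fix a real function $f\in C_0^\infty((-1,1))$, $f\ne0$. Put $F_j=f^{(100-j)}$ for $j\le100$, and $F=F_0$. With $\varrho=|x|$, let
\begin{equation}\label{V}
V(t,x)=h^3\Big(-\frac1\varrho\partial_\varrho\Big)^3\Big[\frac1\varrho F_3\Big(\frac{t-\varrho}h\Big)\Big]=\sum_{j=0}^3\frac{d_jh^j}{\varrho^{4+j}}F_j\Big(\frac{t-\varrho}h\Big),\qquad d_0=1.
\end{equation}
This is the retarded solution in $\R^9$ of $\Box V=c_*h^3F_3(t/h)\delta_0$, where $c_*\ne0$ is a constant. Let $u_0(t,x)=V(t,x-Q_-)$, and let $u$ be the retarded solution of the Dirichlet problem in $\Omega$ with the same source. For $t>h$, Duhamel's formula gives
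\begin{equation}\label{spectral}
u(t)=c_*h^5\sum_\pm e^{\pm it\sqrt H}G_\pm(h\sqrt H)\,\delta_{Q_-},\qquad G_\pm(\lambda)=\pm\frac{\widehat F_3(\pm\lambda)}{2i\lambda}.
\end{equation}
The $G_\pm$ are Schwartz functions, and $G_\pm(\lambda)=O(\lambda^{96})$ at $0$.

An underline denotes extension by zero outside $\Omega$. If $\chi_Q\in C_0^\infty(\Omega)$ equals $1$ near $Q_-$, then $u-\chi_Qu_0$ solves the Dirichlet problem with a smooth source of size $O(h^{-1})$. Hence $u-u_0$ is smooth in the interior, and $\underline u-u_0=O(h^{-1})$ in $L^2$ on bounded sets. By finite speed of propagation, $u$ and $u_0$ are supported in $\{t\ge|x-Q_-|-h\}$. The distribution
\[
\mu=\Box(\underline u-u_0)
\]
is therefore supported in $\{x\in\partial\Omega,\ t\ge|x-Q_-|-h\}$.

\subsection{The reflected waves}

Near $x_*$ we use progressing waves \cite{Fr}, of the form
\begin{equation}\label{prog}
u_k=\sum_{j=0}^{15}h^jA_{k,j}(x)F_j\Big(\frac{t-\phi_k(x)}h\Big).
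\end{equation}
If $|\nabla\phi_k|=1$ and the smooth amplitudes $A_{k,j}$ solve the transport equations, then $\Box u_k=O(h^{15})$. The wave $u_0$ is of this form. Suppose that the rays of such a wave are transversal to a hypersurface through $x_*$. The other solution of the eikonal equation with the same trace, together with the transport equations, then provides a reflected wave with the opposite trace. It is defined in a full neighborhood of $x_*$ in $\R^9$.

Let $u_a$ and $u_b$ be the reflections of $u_0$ on $\Sigma_a$ and $\Sigma_b$, and let $u_{ba}$ be the reflection of $u_b$ on $\Sigma_a$. Transversality holds by Lemma \ref{lemgeo}(3). The four phases coincide on $E$, and $-\nabla\phi_k(x_*)=\omega_E+\kappa\ee(\vartheta_k)$. Consequently
\begin{equation}\label{phases}
\begin{aligned}
\phi_k(x)&=|y-Q_-|-\kappa r\cos(\theta-\vartheta_k)+O(r|x-x_*|),\\
|x-Q_+|&=|y-Q_+|-\kappa r\cos(\theta-\theta_+)+O(r|x-x_*|).
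\end{aligned}
\end{equation}
Also $A_{k,0}(x_*)=\varepsilon_kt_-^{-4}$, with $\varepsilon_0=\varepsilon_{ba}=1$ and $\varepsilon_a=\varepsilon_b=-1$.

Choose $\sigma\in(0,1)$ larger than $\cos\theta_+$ and $\cos(\Theta-\theta_+)$. Let $\chi_0=\chi_b=1$. For $k\in\{a,ba\}$, let $\chi_k(\theta)$ be smooth, equal to $1$ near $0$ and to $0$ near $\Theta$. We choose it so that $\chi_k'$ is supported close to the shadow boundary $\vartheta_k+\pi$, in the set where $-\cos(\theta-\vartheta_k)>\sigma$. Let $\chi_*$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We set
\[
u_\app=\chi_*(r/h)\sum_k\chi_k(\theta)u_k,\qquad \psi(x)=|y(x)-Q_-|+\sigma\kappa r(x),\qquad \mathcal D=\{t\ge\psi(x)-5h\}.
\]
The function $u_\app$ vanishes on both faces and near the edge. Since $|\omega_E|^2+\sigma^2\kappa^2<1$, the function $\psi$ has Lipschitz constant less than $1$ on a small ball around $x_*$. We write $\Box u_\app=g_1+g_2$, where $g_1$ collects the terms in which a cutoff is differentiated. Then $g_1=O(h^{-2})$ and $g_2=O(h^{15})$. By \eqref{phases} and the choice of the cutoffs, $g_1$ is supported in $\mathcal D$.

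\begin{prop}\label{propGO}
There is a neighborhood $\mathcal U$ of $(t_-,x_*)$, independent of $h$, in which
\[
u=u_\app+w_1+w_2\qquad(x\in\Omega).
\]
Here $w_j$ satisfies the Dirichlet condition and $\Box w_j=-g_j$. The function $w_1$ is supported in $\mathcal D$, and $\|w_2\|_{L^2}\lesssim h^{15}$. If $R\ge1$ and $\mathcal B\subset\mathcal U$ is a ball of radius $h$ centered at a point where $t\le\psi(x)+Rh$, then
\begin{equation}\label{w1}
\|\underline w_1\|_{L^2(\mathcal B)}+h\|\nabla_{t,x}\underline w_1\|_{L^2(\mathcal B)}\lesssim R^7h^5.
\end{equation}
\end{prop}

\begin{proof}
Take constants $0<\epsilon_2\ll\epsilon_1\ll1$ and consider the truncated cone
\[
\mathcal K=\{t\ge t_--\epsilon_1,\ |x-x_*|\le t_-+\epsilon_2-t\}.
\]
We first show that $u=u_0=u_\app$ near its base, for $x\in\Omega$.

By Lemma \ref{lemgeo}(1), $|x-Q_-|+|x-x_*|-t_-\ge c\min(|x-x_*|,1)$ on $\partial\Omega$. A point of the support of $\mu$ with $|x-x_*|\le t_-+\epsilon_2-t$ therefore satisfies $|x-x_*|\lesssim\epsilon_2$, and then $t\ge t_--C\epsilon_2$. So the past of the base does not meet the support of $\mu$, and $u=u_0$ near the base.

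For $k\ne0$, the unit vector $-\nabla\phi_k(x_*)$ is not in the closed tangent cone $T_{x_*}E+\overline W$. Hence $\phi_k(x)\ge t_--(1-c)|x-x_*|$ in $\Omega$ near $x_*$. The same inequality holds for $\phi_0$ on $E$. Thus, near the base, $u_k=0$ for $k\ne0$, and $u_0=0$ where $r\le2h$. This proves the claim.

Let $w_j$ be the retarded solution of the Dirichlet problem with source $-1_{\mathcal K}g_j$. The local energy inequality gives $u=u_\app+w_1+w_2$ in $\mathcal K$, and the bound on $w_2$. As the Lipschitz constant of $\psi$ is less than $1$, the future of $\mathcal D$ is contained in $\mathcal D$. Hence $w_1$ is supported in $\mathcal D$. For the same reason, the part of $\mathcal D$ lying in the past of $\mathcal B$ has diameter $O(Rh)$. There the norm of $g_1$ in $L^1_tL^2_x$ is $O(h^{-2}(Rh)^{11/2})$. The local energy inequality and an integration in time give \eqref{w1}.
\end{proof}

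\subsection{The scaling limit at the edge}

For $\tau\in\R$ and $z=r\ee(\theta)\in W$, put
\[
U_\app(\tau,z)=\chi_*(r/\kappa)\sum_k\varepsilon_k\chi_k(\theta)F\big(\tau+r\cos(\theta-\vartheta_k)\big).
\]
The function $(\partial_\tau^2-\Delta_z)U_\app$ is supported in $\{\tau\ge\sigma r-5\}$. Let $U_1$ be the retarded solution of the Dirichlet problem in $W$ with the opposite source; it is supported in the same set. Then $U=U_\app+U_1$ is the field produced by a plane pulse coming from the direction $\theta_-$.

\begin{prop}\label{proplim}
Let $y_h\in E$ tend to $x_*$ as $h\to0$. Introduce the variables
\begin{equation}\label{scale}
t=|y_h-Q_-|+h\mathsf t,\qquad x=y_h+h(\mathsf y+\mathsf z),\qquad \mathsf y\in T_{x_*}E,\quad\mathsf z\perp T_{x_*}E.
\end{equation}
In these variables, $\underline u$ converges weakly in $L^2_{\rm loc}$ to $t_-^{-4}\,\underline U(\mathsf t+\omega_E\cdot\mathsf y,\kappa\mathsf z)$.
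\end{prop}

\begin{proof}
Put $\tau=\mathsf t+\omega_E\cdot\mathsf y$. The rescaled walls converge in $C^\infty_{\rm loc}$ to those of $T_{x_*}E+W$. By \eqref{prog}, $u_\app$ tends to $t_-^{-4}U_\app(\tau,\kappa\mathsf z)$, and $h^2g_1$ tends to the d'Alembertian of this function. The term $w_2$ tends to $0$ in $L^2$.

By \eqref{w1}, the rescaled $\underline w_1$ is bounded in $H^1_{\rm loc}$. Any weak limit vanishes outside the flat wedge, solves the limiting equation inside, and is supported in $\{\tau\ge\sigma\kappa|\mathsf z|-5\}$. Backward light cones meet this set in compact sets, so there is only one such solution. On functions of $(\tau,\mathsf z)$, the d'Alembertian equals $\kappa^2\partial_\tau^2-\Delta_{\mathsf z}$. The solution is therefore $t_-^{-4}U_1(\tau,\kappa\mathsf z)$.
\end{proof}

The next lemma is classical in substance; it is proved in the Appendix. We denote by $\partial_n$ the normal derivative pointing into the domain.

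\begin{lemma}\label{lemSom}
There is a constant $\mathfrak D\ne0$ such that, for every $\phi\in\R$,
\[
\int_\R\int_{\partial W}\partial_nU(\tau,z)\,F\big(\phi-\tau+z\cdot\ee(\theta_+)\big)\,dS(z)\,d\tau=\mathfrak D\,(F*F)(\phi).
\]
\end{lemma}

\section{Proof of Theorem \ref{thmW} for the wave equation}\label{secW}

We shall bound from below an average of $u$ over points close to $Q_+$. The average selects the rays arriving within an angle $h^{1/3}$ of those coming from $\Gamma$. It has bounded total mass, so it cannot increase the supremum norm.

\subsection{Kirchhoff's formula}

Let $Z\subset\R^9$ be the $7$-dimensional subspace orthogonal to the plane of the circle $\Gamma$. It is invariant under rotations. The orthogonal projection $\mathrm{pr}_Z\,\omega_+(x)$ takes a constant value $\omega_Z$ on $\Gamma$. Set
\[
\eta(x)=h^{-1/3}\big(\mathrm{pr}_Z\,\omega_+(x)-\omega_Z\big).
\]
The unit vectors whose projection is $\omega_Z$ form the circle $\omega_+(\Gamma)$. So $\eta$ vanishes exactly on the half-lines from $Q_+$ through $\Gamma$. The map $\mathrm{pr}_Z:\mathbb S^8\to Z$ is a submersion along that circle. By Lemma \ref{lemgeo}(1), $\omega_+$ is a local diffeomorphism from each wall to $\mathbb S^8$ near $\Gamma$. Hence
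\begin{equation}\label{eta}
h^{-1/3}\dist(x,\Gamma)\lesssim|\eta(x)|\lesssim h^{-1/3}\dist(x,\Gamma)\qquad\text{on }\Sigma_a\cup\Sigma_b\text{ near }\Gamma.
\end{equation}
In particular, $\eta_1:=\partial_\xi(\mathrm{pr}_Z\,\omega_+)(x_*)$ is not zero.

Let $m\in C_0^\infty(Z)$ be radial and nonnegative, with $m(0)>0$, and let $s_*\in\R$. Both are independent of $h$ and will be chosen later. For $\zeta\in Z$, put
\[
Q_\zeta=Q_++h^{2/3}\zeta,\qquad t_\zeta=L_0+hs_*+h^{2/3}\omega_Z\cdot\zeta,
\]
and define the advanced free wave
\[
v(t,x)=\int_Zm(\zeta)\,V(t_\zeta-t,\,x-Q_\zeta)\,d\zeta.
\]
It is invariant under rotations. The supports of $v$ and $\underline u-u_0$ have compact intersection, and we obtain Kirchhoff's formula
\begin{equation}\label{kirch}
\la\mu,v\ra=\la\underline u-u_0,\Box v\ra=c_*h^3\iint m(\zeta)F_3\Big(\frac{t_\zeta-t}h\Big)(u-u_0)(t,Q_\zeta)\,dt\,d\zeta.
\end{equation}
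For a permutation $\varpi$, let $u^\varpi$, $u_0^\varpi$, $\mu^\varpi$ be the corresponding objects for the source $\varpi Q_-$. They also satisfy \eqref{kirch}.

\begin{lemma}\label{lemv}
Let $s=s_*+(L_0-t-|x-Q_+|)/h$. For $x$ in a compact set not containing $Q_+$, we have $v(t,x)=(\partial_s^{40}\mathcal V)(s,x)$, where $\mathcal V$ is supported in $\{|s|\le C\la\eta(x)\ra\}$ and
\begin{equation}\label{vbound}
|\partial_s^i\partial_x^\alpha\mathcal V(s,x)|\le C_{i,\alpha}\,h^{-|\alpha|/3}\la\eta(x)\ra^{-40}.
\end{equation}
\end{lemma}

\begin{proof}
By Taylor's formula,
\begin{equation}\label{taylor}
\frac{t_\zeta-t-|x-Q_\zeta|}h=s-\eta(x)\cdot\zeta+h^{1/3}\mathsf e_h(x,\zeta),
\end{equation}
where $\mathsf e_h$ is bounded in $C^\infty$. We define $\mathcal V$ by inserting \eqref{V} into the definition of $v$ and replacing $F_j$ by $F_{j+40}$. The support property is clear, and each derivative in $x$ costs $O(h^{-1/3})$. If $|\eta|\ge1$, the gradient in $\zeta$ of \eqref{taylor} has size $|\eta|$, and its higher derivatives in $\zeta$ are bounded. Forty integrations by parts in $\zeta$ give \eqref{vbound}. They involve only functions $F_j$ with $j\le83$.
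\end{proof}

The main step is the following asymptotic formula. Let
\[
\mathcal I(s_*)=\int_\R\int_{\R^5}\Big[\int_Zm(\zeta)\,(F*F)\big(s_*-|Y|^2-c_3X^3-X\eta_1\cdot\zeta\big)\,d\zeta\Big]dY\,dX.
\]

\begin{prop}\label{propmain}
There is a constant $c\ne0$ such that
\[
\lim_{h\to0}h^{-4+\frac16}\la\mu,v\ra=c\,\mathcal I(s_*).
\]
If $\varpi\ne\mathrm{id}$, then $\la\mu^\varpi,v\ra=O(h^5)$.
\end{prop}

\subsection{Proof of Proposition \ref{propmain}}

\subsubsection{Localization near $\Gamma$}
Since $h\la\eta\ra\lesssim h^{2/3}$, the intersection of the supports of $\mu^\varpi$ and $v$ lies over the set
\[
\{x\in\partial\Omega:\ |x-\varpi Q_-|+|x-Q_+|\le L_0+Ch^{2/3}\}.
\]
Suppose that $x\in\partial\Omega$ and $\eta(x)=0$. Then $x$ lies on the half-line from $Q_+$ through some $x'\in\Gamma$. By Lemma \ref{lemgeo}(1), it lies at or beyond $x'$. Therefore
\[
|x-\varpi Q_-|+|x-Q_+|=|x-\varpi Q_-|+|x-x'|+t_+\ge|x'-\varpi Q_-|+t_+\ge L_0.
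\]
By Lemma \ref{lemgeo}(4) and (1), equality forces $\varpi=\mathrm{id}$ and $x=x'$.

By compactness, $|\eta|\gtrsim h^{-1/3}$ on a fixed neighborhood of the intersection of the supports, except near $\Gamma$ when $\varpi=\mathrm{id}$. In that region $v$ and its first two derivatives are $O(h^{40/3-2})$. The $L^2$ bound on $\underline u-u_0$ now gives $\la\mu^\varpi,v\ra=O(h^5)$ for $\varpi\ne\mathrm{id}$. It also gives
\[
\la\mu,v\ra=\la\mu,\chi_\Gamma v\ra+O(h^5),
\]
where $\chi_\Gamma(x)$ is any rotation invariant cutoff equal to $1$ near $\Gamma$. We take its support so small that $\chi_\Gamma v$ is supported in the union of the rotations of $\mathcal U$.

We next cut the edge into pieces of size $h$. Let $\varphi\in C_0^\infty((-1,1))$ be nonnegative, with $\varphi(0)>0$. For $y,y_0\in E$, set
\[
\varphi_h(y,y_0)=\frac{\varphi(|y-y_0|^2/h^2)}{\int_E\varphi(|y-y'|^2/h^2)\,dy'}.
\]
Then $\la\mu,\chi_\Gamma v\ra=\int_EJ(y_0)\,dy_0$, where
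\[
J(y_0)=\la\mu,v_{y_0}\ra,\qquad v_{y_0}=\chi_\Gamma(x)\,\varphi_h(y(x),y_0)\,v.
\]
The function $J$ is rotation invariant, so we may assume that $y_0$ is close to $x_*$.

\subsubsection{A uniform bound}
Let $R=\la\eta(y_0)\ra$. We claim that
\begin{equation}\label{Jbound}
|J(y_0)|\lesssim hR^{-10}\,1_{\{\Phi(y_0)\le ChR\}}+h^5.
\end{equation}
By Proposition \ref{propGO}, we have in $\mathcal U$
\[
\mu=-\partial_nu_\app\,dS+\mu_1+\mu_2,\qquad\mu_j=\Box\underline w_j+\underline g_j.
\]
The $\mu_j$ are supported on the boundary, and $\mu_1$ is supported in $\mathcal D$. Since $v_{y_0}$ and $\Box v_{y_0}$ are $O(h^{-9})$, the contribution of $\mu_2$ is $O(h^6)$.

\emph{The reflected waves.} On either face, $\partial_nu_\app$ is a finite sum of terms
\[
h^{-1}\chi_*(r/h)B(x)F_j\big((t-\phi_k)/h\big),
\]
with $B$ bounded in $C^\infty$. On $\Sigma_b$ only $k=0,b$ occur. Let $\ell_k=\phi_k+|x-Q_+|-L_0$. This function equals $\Phi(y)$ at $r=0$. By \eqref{phases} and \eqref{ND}, $|\partial_r\ell_k|\gtrsim1$ on the face.

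We integrate in $t$, and absorb $\chi_\Gamma$ and the surface density into $B$. Each term becomes
\[
\int_E\varphi_h(y,y_0)\int_0^\infty\chi_*(r/h)\,B\,(\partial_s^{40}\mathcal W)(s_*-\ell_k/h,x)\,dr\,dy,
\]
where $\mathcal W$ is the convolution in $s$ of $F_j$ and $\mathcal V$. It satisfies the same bounds and support condition as $\mathcal V$. Now integrate by parts forty times in $r$. A derivative which falls on $B$, on $1/\partial_r\ell_k$ or on the second argument of $\mathcal W$ gains a factor $h^{2/3}$. So the terms in which $\chi_*$ is never differentiated are $O(h^5)$. The other terms are supported in $r\le2h$. They are $O(hR^{-40})$, and they vanish unless $|\Phi(y_0)|\lesssim hR$.

\emph{The diffracted wave.} By \eqref{phases} and the choice of $\sigma$, there is $\sigma'<\sigma$ such that $|x-Q_+|\ge|y-Q_+|-\sigma'\kappa r$ on both faces near $x_*$. At a point common to the supports of $\mu_1$ and $v_{y_0}$ we therefore have
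\[
|y-Q_-|+\sigma\kappa r-5h\le t\le L_0-|y-Q_+|+\sigma'\kappa r+Ch\la\eta(x)\ra.
\]
Here $|y-y_0|\le h$ and $\la\eta(x)\ra\lesssim R+h^{-1/3}r$. For small $h$, this gives
\begin{equation}\label{causal}
\Phi(y_0)+cr\le ChR
\end{equation}
with $c>0$. On the other hand, \eqref{normal} and \eqref{eta} give
\[
\Phi(y_0)\ge-C|\xi(y_0)|^3\ge-ChR^3.
\]
It follows that $r\lesssim hR^3$ and $|t-\psi(x)|\lesssim hR^3$.

The intersection of the supports is thus covered by $O(R^6)$ balls of radius $h$. On these balls $\la\eta(x)\ra\gtrsim R$, by \eqref{eta}. So $v_{y_0}$ and its derivatives at scale $h$ are $O(h^{-7}R^{-40})$ there. We use a partition of unity at scale $h$, move $\Box$ onto the test function, and apply \eqref{w1} with $R$ replaced by $CR^3$. Each ball contributes at most a constant times
\[
R^{21}h^5\cdot h^5\cdot h^{-9}R^{-40}=hR^{-19},
\]
and the term $g_1$ satisfies the same bound. The total is $O(hR^{-13})$. By \eqref{causal}, it vanishes unless $\Phi(y_0)\le ChR$. This proves \eqref{Jbound}.

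\subsubsection{Passage to the limit}
Fix $(X,Y)\in\R\times\R^5$. Let $y_h$ be the point of the slice through $x_*$ with coordinates $\xi=h^{1/3}X$, $\xi'=h^{1/2}Y$. Then
\[
\eta(y_h)\to X\eta_1,\qquad\Phi(y_h)/h\to|Y|^2+c_3X^3.
\]
In particular, $R$ is bounded. By \eqref{causal}, the support of $\mu_1$ meets that of $v_{y_h}$ only where $r\lesssim h$. The same is true of $\partial_nu_\app$, because there
\[
cr-|\Phi(y)|\le|\ell_k|\lesssim h\la\eta(x)\ra\lesssim h+h^{2/3}r.
\]
Up to an error $O(h^6)$, we may therefore multiply $v_{y_h}$ by a cutoff which is fixed, and equal to $1$ on a large ball, in the variables \eqref{scale}.

By \eqref{taylor}, in these variables $h^7v_{y_h}$ converges in $C^\infty_{\rm loc}$ to
\[
t_+^{-4}\varphi_0(\mathsf y)\int_Zm(\zeta)\,F\big(\phi_\zeta-\tau+\kappa\,\mathsf z\cdot\ee(\theta_+)\big)\,d\zeta.
\]
Here $\int\varphi_0=1$, $\tau=\mathsf t+\omega_E\cdot\mathsf y$, and $\phi_\zeta=s_*-|Y|^2-c_3X^3-X\eta_1\cdot\zeta$. We have used the fact that the component of $\omega_+$ along $E$ is $-\omega_E$.

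In $\mathcal U$ we have $\mu=\Box\underline u$, and rescaling the pairing produces the factor $h^{10}h^{-2}h^{-7}=h$. The measure $\partial_nU\,dS$ is invariant under the dilation $z=\kappa\mathsf z$. Proposition \ref{proplim} and Lemma \ref{lemSom} then give
\begin{equation}\label{Jlim}
h^{-1}J(y_h)\longrightarrow-(t_-t_+)^{-4}\,\mathfrak D\int_Zm(\zeta)\,(F*F)(\phi_\zeta)\,d\zeta.
\end{equation}

It remains to integrate over $E$. By \eqref{eta}, $R$ is comparable to $1+|X|+h^{1/6}|Y|$. By \eqref{normal}, the condition $\Phi\le ChR$ implies $|Y|\lesssim\la X\ra^{3/2}$. The first term of \eqref{Jbound}, divided by $h$, is thus bounded by a multiple of $\la X\ra^{-10}1_{\{|Y|\le C\la X\ra^{3/2}\}}$, which is integrable on $\R\times\R^5$. The second term contributes $O(h^5)$ to $\int_EJ$. Finally, $d\xi\,d\xi'=h^{\frac13+\frac52}dX\,dY$, and $1+\frac13+\frac52=4-\frac16$. Proposition \ref{propmain} follows from \eqref{Jlim} by dominated convergence. \qed

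\subsection{End of the proof}

\begin{lemma}\label{lemnz}
One can choose $m$ and $s_*$ so that $\mathcal I(s_*)\ne0$.
\end{lemma}

\begin{proof}
Let
\[
\mathcal R(s)=\int_{\R^5}(F*F)(s-|Y|^2)\,dY=c\int_0^\infty(F*F)(s-s')\,s'^{3/2}\,ds'.
\]
This function is supported in $s\ge-2$, and it is not identically zero, as its Laplace transform shows. Since $F*F=(f*f)^{(200)}$, the function $\mathcal R$ and its first two primitives from $-\infty$ are integrable. Choose $\lambda\ne0$ such that $\widehat{\mathcal R}(\lambda)\ne0$.

Two integrations by parts in $\zeta$ show that $\int m(\zeta)\mathcal R(s_*-c_3X^3-X\eta_1\cdot\zeta)\,d\zeta$ is $O(\la X\ra^{-2})$ in $L^1(ds_*)$. Hence $\mathcal I\in L^1(\R)$, and
\[
\widehat{\mathcal I}(\lambda)=\widehat{\mathcal R}(\lambda)\int_\R e^{-i\lambda c_3X^3}\,\widehat m(\lambda X\eta_1)\,dX.
\]
Replace $m$ by $\epsilon^7m(\epsilon\,\cdot)$. As $\epsilon\to0$, the last integral divided by $\epsilon$ tends to
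\[
\int_\R\widehat m(\lambda X\eta_1)\,dX=\frac{2\pi}{|\lambda\eta_1|}\int_{Z\cap\eta_1^\perp}m>0.
\]
So $\mathcal I\not\equiv0$ for a small fixed $\epsilon$.
\end{proof}

The function $\PP u$ is either $u$ or $\frac16\sum_\varpi\pm u^\varpi$, and the free waves $u_0^\varpi$ are bounded near $Q_+$. From \eqref{kirch}, Proposition \ref{propmain} and Lemma \ref{lemnz} we get
\[
\sup\big\{|\PP u(t,x)|:\ |t-L_0|+|x-Q_+|\le Ch^{2/3}\big\}\gtrsim h^{-1/6}.
\]
By \eqref{spectral}, for every small $h$ there are a sign and a time $t=L_0+O(h^{2/3})$ such that
\begin{equation}\label{lower}
\big\|G_\pm(h\sqrt H)e^{\pm it\sqrt H}\PP\big\|_{L^1\to L^\infty}\gtrsim h^{-5-\frac16}.
\end{equation}

Suppose that the upper limit in Theorem \ref{thmW} is zero. By complex conjugation, the same is true with $e^{-it\sqrt H}$ and $\overline\chi$, and we may treat both signs alike. Write $1=\sum_{j\in\mathbb Z}\chi_1(2^{-j}\lambda)$ on $(0,\infty)$, with $\chi_1$ supported in $[\frac12,2]$. Put $h_j=2^{-j}h$ and $G_j(\lambda)=G_\pm(2^j\lambda)\chi_1(\lambda)$. Every $C^k$ norm of $G_j$ is $O(2^{-90|j|})$, and
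\[
G_j(h_j\sqrt H)e^{\pm it\sqrt H}=\frac1{2\pi}\int\widehat G_j(s)\,\chi(h_j\sqrt H)\,e^{i(\pm t+sh_j)\sqrt H}\,ds.
\]
The Dirichlet heat kernel is dominated by the free one. It follows that the $L^1\to L^\infty$ norm of $\chi(h_j\sqrt H)e^{it'\sqrt H}$ is $O(h_j^{-9})$, uniformly in $t'$.

We use our assumption when $h_j\le h^{1/2}$ and $|s|\le h_j^{-1/2}$, and this last bound otherwise. Summing over $j$, we find that the norm in \eqref{lower} is $o(h^{-5-1/6})$. This contradiction proves Theorem \ref{thmW}. \qed

\section{Proof of Theorem \ref{thmS} for the Schr\"odinger equation}\label{secS}

For a fixed $p$ and a fixed choice of statistics, let $\mathcal N_N(t)=\|e^{-itH_N}\PP\|_{L^{p'}\to L^p}$. This is an even function of $t$.

\subsection{Three particles}

Let $H=H_3$ and $L_0/2\le t\le2L_0$. Fourier inversion in the variable $h^2H$ gives the subordination formula
\[
\chi(h\sqrt H)e^{it\sqrt H}=\int_\R k_h(s)\,e^{-h^2H}e^{ishH}e^{-h^2H}\,ds,\qquad k_h(s)=\frac1{2\pi h}\int_0^\infty e^{i(t\sqrt\lambda-s\lambda)/h}\chi(\sqrt\lambda)e^{2\lambda}\,d\lambda.
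\]
By stationary phase, $|k_h|\lesssim h^{-1/2}$. Moreover, $k_h(s)=O(h^\infty\la s\ra^{-2})$ outside a fixed compact interval $I\subset(0,\infty)$.

The operator $e^{-h^2H}$ has norm $O(h^{-9/p})$ from $L^1$ to $L^{p'}$, and from $L^p$ to $L^\infty$. We use this for $s\in I$. For $s\notin I$ we use the same bounds with $p=2$, and unitarity. The result is
\[
\big\|\chi(h\sqrt H)e^{it\sqrt H}\PP\big\|_{L^1\to L^\infty}\lesssim h^{-\frac12-\frac{18}p}\sup_{s\in I}\mathcal N_3(sh)+1.
\]
Theorem \ref{thmW} now gives
\begin{equation}\label{three}
\limsup_{t\to0^+}\ t^{\frac92+\frac16-\frac{18}p}\,\mathcal N_3(t)>0.
\end{equation}
Since $\frac92+\frac16-\frac{18}p=9(\frac12-\frac1p)+(\frac16-\frac9p)$, this is Theorem \ref{thmS} for $N=3$.

\subsection{More particles}

\begin{lemma}\label{lemcl}
If $N=N_1+\dots+N_l$, then $\mathcal N_N(t)\ge\frac1{N!}\prod_j\mathcal N_{N_j}(t)$ for all $t\ne0$.
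\end{lemma}

\begin{proof}
Divide the particles into clusters of sizes $N_j$. Let $\mathcal T_R$ be the translation which moves the $j$-th cluster by $jRe$. The open sets $\Omega^R=\mathcal T_R^{-1}\Omega_N$ are contained in $\Omega^\infty=\prod_j\Omega_{N_j}$. They contain any given compact subset of $\Omega^\infty$ once $R$ is large.

Let $H^R$ and $H^\infty$ be the corresponding Dirichlet Laplacians, and let $\Psi\in L^2$. Then $(H^R+1)^{-1}\Psi$ is the orthogonal projection of $(H^\infty+1)^{-1}\Psi$ onto the subspace $H_0^1(\Omega^R)$ of $H_0^1(\Omega^\infty)$. So the resolvents converge strongly, and
\[
e^{-itH^R}\Psi\longrightarrow e^{-itH^\infty}\Psi\quad\text{in }L^2(\R^{3N}),\qquad\text{for }\Psi\in C_0^\infty(\Omega^\infty).
\]

Take $\Psi=\bigotimes\Psi_j$ and $\Psi'=\bigotimes\Psi_j'$, with $\Psi_j,\Psi_j'\in C_0^\infty(\Omega_{N_j})$. Denote by $\Psi_R,\Psi_R'$ their translates by $\mathcal T_R$. If $\PP$ is the identity, we obtain
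\[
\la e^{-itH_N}\Psi_R,\Psi_R'\ra\longrightarrow\prod_j\la e^{-itH_{N_j}}\Psi_j,\Psi_j'\ra.
\]
In the other two cases, expand $\PP$ as a sum over permutations. If a permutation does not preserve each cluster, the support of the permuted $\Psi_R'$ escapes to infinity relative to that of $\Psi_R$. The corresponding term then tends to zero. The remaining terms give
\[
\la e^{-itH_N}\PP\Psi_R,\Psi_R'\ra\longrightarrow\frac{\prod_jN_j!}{N!}\prod_j\la e^{-itH_{N_j}}\PP\Psi_j,\Psi_j'\ra.
\]
The $L^{p'}$ norm of a tensor product is the product of the norms. Taking the supremum over the $\Psi_j,\Psi'_j$ proves the lemma.
\end{proof}

We apply Lemma \ref{lemcl} with $\lfloor N/3\rfloor$ clusters of three particles and at most two single particles. By scaling, $\mathcal N_1(t)=c|t|^{-3(1/2-1/p)}$ with $c>0$. Together with \eqref{three}, this completes the proof of Theorem \ref{thmS}. \qed

\section{Appendix}

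\subsection{The diffraction coefficient of a sector}

We prove Lemma \ref{lemSom}. The coefficient that we find is Sommerfeld's \cite{So,KB}.

The local energies of $U_1$ and of its derivatives in $\tau$ grow at most polynomially. Since $W$ is convex, elliptic regularity \cite{Gr} shows that $U$ is locally $H^2$ up to the vertex. So $\partial_nU$ is locally square integrable, with polynomial growth.

Put $\nu=\pi/\Theta\in(1,2)$. A tilde denotes the Laplace transform, $\widetilde U=\int e^{-\lambda\tau}U\,d\tau$, with $\lambda>0$. The function $\widetilde U$ belongs to $H^1_{\rm loc}$, vanishes on $\partial W$, and solves $(\Delta-\lambda^2)\widetilde U=0$. Hence
\[
\widetilde U=\sum_{j\ge1}\gamma_j\,I_{j\nu}(\lambda r)\sin(j\nu\theta),
\]
where $I_\alpha$ is the modified Bessel function.

For large $r$, the incident pulse contributes $\widetilde Fe^{\lambda r\cos(\theta-\theta_-)}$ to $\widetilde U$. All the other terms of $U_\app+U_1$ contribute $O(e^{(1-c)\lambda r})$, by Lemma \ref{lemgeo}(3) and the support of $U_1$. We compute the sine coefficients by Laplace's method and use $I_\alpha(r)\sim e^r/\sqrt{2\pi r}$. This gives $\gamma_j=4\nu\widetilde F\sin(j\nu\theta_-)$.

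Consider the side $\theta=0$. For real $\varkappa>-\sigma$, distinct from the numbers $\cos\vartheta_k$, define
\[
K_\varkappa(\phi)=\int_\R\int_0^\infty\partial_nU(\tau,r)\,F(\phi-\tau-\varkappa r)\,dr\,d\tau.
\]
The integrand has compact support. The function $K_\varkappa$ vanishes for large negative $\phi$ and grows at most polynomially. For $\varkappa=\cosh\xi>1$, we use the formula $\int_0^\infty I_\alpha(r)e^{-r\cosh\xi}\,dr/r=e^{-\alpha\xi}/\alpha$ and obtain
\begin{equation}\label{Lap}
\widetilde K_\varkappa=4\nu\widetilde F^{\,2}\sum_{j\ge1}e^{-j\nu\xi}\sin(j\nu\theta_-)=\widetilde F^{\,2}\,\frac{2\nu\sin\nu\theta_-}{\cosh\nu\xi-\cos\nu\theta_-}.
\end{equation}

We continue this identity in $\varkappa$. The contribution of $U_1$ to $\widetilde K_\varkappa$ is
\[
\widetilde F\iint\partial_nU_1\,e^{-\lambda(\tau+\varkappa r)}\,dr\,d\tau,
\]
which is holomorphic for $\operatorname{Re}\varkappa>-\sigma$. The $k$-th term of $U_\app$ contributes to $K_\varkappa$ a constant multiple of
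\[
\int_0^\infty\chi_*(r/\kappa)\,(F*F)'(\phi-\delta_kr)\,dr=\frac1{\delta_k}\int_0^\infty\partial_r\big[\chi_*(r/\kappa)\big]\,(F*F)(\phi-\delta_kr)\,dr,
\]
where $\delta_k=\varkappa-\cos\vartheta_k$. The Laplace transform of this function is meromorphic in $\varkappa$, with at most a pole at $\delta_k=0$.

Now $\cosh\nu\xi$ is a holomorphic function of $\varkappa\in\mathbb C\setminus(-\infty,-1]$. So \eqref{Lap} remains true at $\varkappa=-\cos\theta_+$, which is an admissible value by \eqref{ND} and the choice of $\sigma$. There $\cosh\nu\xi=\cos\nu(\pi-\theta_+)$. The denominator in \eqref{Lap} cannot vanish at this point, because the left side is holomorphic near it and $\sin\nu\theta_-\ne0$. Inverting the Laplace transform, we find that $K_\varkappa$ is a constant multiple of $F*F$.

The side $\theta=\Theta$ is treated in the same way, with $\theta_\pm$ replaced by $\Theta-\theta_\pm$. Adding the two contributions gives Lemma \ref{lemSom}, with
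\begin{align*}
\mathfrak D&=2\nu\sin\nu\theta_-\Big(\frac1{\cos\nu(\pi-\theta_+)-\cos\nu\theta_-}-\frac1{\cos\nu(\pi+\theta_+)-\cos\nu\theta_-}\Big)\\
&=\frac{-4\nu\,\sin\nu\pi\,\sin\nu\theta_-\,\sin\nu\theta_+}{\big(\cos\nu(\pi-\theta_+)-\cos\nu\theta_-\big)\big(\cos\nu(\pi+\theta_+)-\cos\nu\theta_-\big)}.
\end{align*}
This is not zero, since $1<\nu<2$ and $0<\nu\theta_\pm<\pi$. \qed

\end{document}
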